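\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbf G}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Out}{Out}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\begin{document}
\title{The universal quantum invariant and cores of colored ideal triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suzuki extended the universal quantum invariant of tangles to colored ideal triangulations of $3$-manifolds and proved its invariance under certain colored moves. We determine exactly what the extended invariant detects, for all triangulations without free faces, when the Hopf algebra runs over Kac's abelian extensions. Attaching $2$-handles along the strands of the coloring and reducing along spheres, disks and spanning annuli produces a \emph{core} and a pair of integers. Two triangulations have the same invariants if and only if these integers agree and their cores have the same profinite fundamental groups, peripheral structures and fundamental classes. In particular, a hyperbolic core is determined up to orientation preserving isometry.
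\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be a finite dimensional Hopf algebra. Suzuki \cite{Su} expressed the universal quantum invariant of a tangle, for the Drinfeld double of $A$, as a state sum with one $S$-tensor on each tetrahedron of the complement. The same formula defines $J'_A(X)$ for any colored ideal triangulation $X$, and it is unchanged by certain colored moves \cite[Theorem 5.1, Proposition 6.2]{Su}. The topological meaning of $J'_A(X)$ was left open \cite[Remark 7.2]{Su}. In this paper we find that meaning for a large class of semisimple Hopf algebras, and we prove a converse to invariance: we decide when two triangulations have the same state sums.

\subsection{Classification by the universal quantum invariant}

Let $X$ be a colored ideal triangulation, without free faces, of a compact connected oriented $3$-manifold $M$. Its strands run parallel to disjoint curves on $\partial M$. Attaching $2$-handles along these curves gives a manifold $W(X)$ in which each boundary component has a sign. We reduce $W(X)$ along spheres, disks, and annuli joining the two signs, and discard trivial components. The result is a \emph{core} $C$ of $X$. Counting the reductions gives its \emph{weight} $w\in\Z^2$ (Section \ref{cores}).

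Two components of cores are \emph{profinitely equivalent} if the profinite completions of their fundamental groups are isomorphic, compatibly with the signed peripheral structures and the fundamental classes (Section \ref{triples}). Our Hopf algebras are the \emph{abelian extensions} over $\C$. They are semisimple, and are given by an exact factorization $G=HK$ of a finite group together with a cocycle (Section \ref{kac}).

\begin{theorem}\label{main}
Let $X$ and $X'$ be colored ideal triangulations without free faces, with cores $C,C'$ of weights $w,w'$. The following are equivalent.
\begin{enumerate}
\item $J'_A(X)=J'_A(X')$ for every abelian extension $A$.
\item $w=w'$, and there is a bijection between the components of $C$ and those of $C'$ under which corresponding components are profinitely equivalent.
\end{enumerate}
\end{theorem}

There is no hypothesis on the manifolds, their boundaries or the colorings. We call a compact $3$-manifold \emph{hyperbolic} if, after deleting its boundary tori, it has a complete hyperbolic metric of finite volume with totally geodesic (possibly empty) boundary. Combining Theorem \ref{main} with Xu's recent rigidity theorem \cite{Xu}, we obtain the following.

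\begin{theorem}\label{hyp}
Suppose that every component of $C$ is hyperbolic, and let $X'$ be arbitrary. Then condition {\rm(1)} holds if and only if $w=w'$ and there is a homeomorphism $C\to C'$ preserving orientations and signs.
\end{theorem}

If $W(X)$ is hyperbolic then it is its own core, so the state sums form a complete invariant of such $W(X)$. Every hyperbolic manifold, with any choice of signs, occurs as a core (Lemma \ref{exist}). For general cores, profinite equivalence cannot be replaced by homeomorphism (Remark \ref{funar}).

In particular, (2) holds whenever $J'_A(X)=J'_A(X')$ for all finite dimensional $A$. We prove the opposite implication only for abelian extensions, and we do not treat triangulations with free faces.

\subsection{State sums and finite quotients}

Mihalache, Suzuki and Terashima \cite{MST1} studied the case where $\partial M$ is a sphere and there is one strand. For involutory, unimodular and counimodular $A$ they obtained an invariant of the closed manifold, and for group algebras they identified it with a count of homomorphisms. In \cite{MST2} they treated arbitrary $A$ and closed framed manifolds with vanishing first Betti number. Kuperberg \cite{Ku} had associated a $3$-manifold, up to an equivalence, to every formal expression in the structure tensors of an involutory Hopf algebra. Theorem \ref{main} is a statement of the same kind about numerical values.

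We first show that $J'_A(X)$ is a Dijkgraaf--Witten sum \cite{DW} on $W(X)$, with boundary conditions as in \cite{FSV} given by $H$ and $K$. The algebra behind this formula is due to Kac \cite{Kac}; see \cite{AN} for its description by squares and \cite{BSV} for its relation to the pentagon equation. Our reductions are of the type used in Matveev's theory of roots \cite{Ma}.

The main work is the implication (1)$\Rightarrow$(2). Group algebras do not give direct access to $\pi_1W(X)$, since they see only the space obtained by collapsing all the boundary of one sign. A general abelian extension sees only finite quotients in which the negative and positive boundary subgroups have no conjugate nontrivial elements. We prove that such quotients are cofinal for every core, using Shepherd's theorem on wall projections \cite{Sh} and a gluing argument in the style of Hempel \cite{He}. We then embed them in exact factorizations.

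A subgroup of an exactly factorized group need not inherit the factorization. Consequently Lov\'asz's counting argument \cite{Lo} recovers only a profinite group much larger than the groups of the core. We locate the core inside it by a relative projectivity argument (compare \cite{Har}) and a fixed point argument modeled on those of Wilton--Zalesskii \cite{WZ2} and Wilkes \cite{Wil}.

\subsection{Organization of this paper}

Section \ref{s2} recalls the state sum and defines cores. In Section \ref{s3} we evaluate the state sum for abelian extensions. In Section \ref{s4} we construct the finite quotients. Theorem \ref{main} is proved in Section \ref{s5}, and Theorem \ref{hyp} in Section \ref{s6}.

\section{Colored ideal triangulations and their cores}\label{s2}

\subsection{Universal quantum invariant}

A \emph{branched} ideal triangulation is one in which the vertices of each tetrahedron are ordered and the face pairings preserve the orders. Reversing the thick strands of a connected closed colored diagram with crossings gives such a triangulation, and all of them arise in this way \cite[Remark 6.1]{Su}. This is what we mean by a colored ideal triangulation $X$ without free faces. The further identifications of edges and vertices allowed in \cite{Su} do not affect $J'_A$, and we do not make them.

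The Heisenberg double $H(A)=A^*\otimes A$ acts on $A$ from the right by $v\cdot(f\otimes a)=\sum f(v')v''a$. This identifies $H(A)$ with a full matrix algebra, so the trace identifies its quotient by commutators with $\C$; see \cite[Section 2]{MST1}. The $S$-tensor $S=\sum(1\otimes e_i)\otimes(e^i\otimes1)$ acts by
\begin{equation}\label{T}
T(u\otimes v)=\sum uv'\otimes v''.
\end{equation}

Suppose that the antipode is an involution. Then the tensors $S',S'',\tilde S$ of \cite{Su} equal $S^{-1},S^{-1},S$, so reversing the thick strands does not change $J'_A$. As in \cite{MST1}, the invariant takes the following form. Put a copy of $A$ on each triangle of $X$. To a tetrahedron $0123$ whose order agrees with the orientation, assign
\[
T\colon A_{012}\otimes A_{023}\to A_{013}\otimes A_{123},
\]
and to the other tetrahedra assign $T^{-1}$. Then $J'_A(X)\in\C$ is the contraction of these tensors. Other conventions reverse all orientations or all vertex orders, which does not affect our theorems.

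\subsection{Cobordisms and cores}\label{cores}

A \emph{cobordism} is a compact oriented $3$-manifold $W$ with a partition $\partial W=R_-\sqcup R_+$ into closed surfaces, either of which may be empty.

Let $M$ be the union of the truncated tetrahedra of $X$. Each edge of $X$ is oriented by the branching. Give its initial point on $\partial M$ the sign $-$ and its terminal point the sign $+$. The corner triangles at the vertices $1$ and $2$ of a tetrahedron then have vertices of both signs; in each of them draw an arc separating the signs. These arcs form disjoint closed curves parallel to the strands, called \emph{sutures}. They divide $\partial M$ into negative and positive regions. Attaching a $2$-handle along each suture gives the cobordism $W(X)$. For instance, if $\partial M$ is a torus with an essential suture, then $W(X)$ is the Dehn filling along that suture with some balls removed.

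A properly embedded annulus is \emph{spanning} if it has one boundary curve in $R_-$ and one in $R_+$. A \emph{reduction} is one of the following operations.
\begin{center}
\begin{tabular}{ll}
Operation & Weight\\ \hline
cut along a sphere and cap both copies with balls & $(1,1)$\\
cut along a disk with boundary in $R_-$ (resp.\ $R_+$) & $(1,0)$ (resp.\ $(0,1)$)\\
cut along a spanning annulus and attach two $2$-handles & $(0,0)$\\
delete a component $S^3$ & $(-1,-1)$\\
delete a ball with negative (resp.\ positive) boundary & $(-1,0)$ (resp.\ $(0,-1)$)
\end{tabular}
\end{center}
In the third operation the handles are attached along the two copies of the annulus.

A cobordism is \emph{reduced} if each component is irreducible, is neither $S^3$ nor a ball, has incompressible boundary, and has no spanning annulus with essential boundary curves. A \emph{core} of $W$ is a reduced cobordism obtained from $W$ by reductions, and its \emph{weight} is the sum of their weights. A core of $X$ is a core of $W(X)$. We do not assume that cores are unique. Uniqueness up to profinite equivalence is the case $X=X'$ of Theorem \ref{main}.

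\begin{lemma}\label{exist}
Every cobordism has a core. Every reduced cobordism is a core of some $X$.
\end{lemma}

\begin{proof}
Apply reductions so as to minimize the sum of the squares of the genera of the boundary components. By Kneser's theorem, further reductions along spheres make all components irreducible. Delete the balls and $3$-spheres. A compressing disk, or a spanning annulus with essential boundary, would lower the sum, so the result is reduced.

Given a reduced cobordism, let $W$ be the connected sum of its components. Cone off each boundary component, and triangulate simplicially so that no two cone points are adjacent. Order all vertices, with the negative cone points first and the positive ones last. In the resulting $X$, all sutures lie on spherical links. Hence $W(X)$ is $W$ with some balls removed.
\end{proof}

\section{Abelian extensions and $3$-dimensional description of the invariant}\label{s3}

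\subsection{Triples and fields}\label{triples}

A \emph{triple} $\G=(G,\Omega_-,\Omega_+)$ is a group with two possibly empty $G$-sets. A morphism of triples consists of a homomorphism and two equivariant maps. The target group acts on morphisms by conjugation. We write $H_3(\G)$ for the third integral homology of the mapping cone of
\[
EG\times_G(\Omega_-\sqcup\Omega_+)\to BG .
\]
It is finite if $\G$ is finite.

A triple is \emph{free} if $G$ acts freely on $\Omega_-\times\Omega_+$. It is \emph{matched} if it is finite and this action is simply transitive. A matched triple will carry a base point $(x_*,y_*)$, which morphisms between matched triples are required to preserve. The stabilizers $H$ of $x_*$ and $K$ of $y_*$ satisfy $G=HK$ and $H\cap K=1$. Thus matched triples are the same as exact factorizations.

A \emph{field} $s$ on a cobordism $W$ is a principal $G$-bundle with a section of the associated $\Omega_\pm$-bundle over $R_\pm$. It sends the fundamental class of $(W,\partial W)$ to a class $[s]\in H_3(\G)$. For connected $W$ let
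\[
\Pi(W)=(\Gamma,\Omega_-(W),\Omega_+(W)),
\]
where $\Gamma=\pi_1W$ and $\Omega_\pm(W)$ is the set of components of the preimage of $R_\pm$ in the universal cover. Isomorphism classes of fields correspond to conjugacy classes of morphisms $f\colon\Pi(W)\to\G$, and we also write $f_*[W]$ for $[s]$.

For a normal subgroup $N$ of finite index in $\Gamma$, set
\[
\Pi(W)/N=(\Gamma/N,\ N\backslash\Omega_-(W),\ N\backslash\Omega_+(W)).
\]
The inverse limit of these triples is denoted by $\wh\Pi(W)=(\wh\Gamma,\wh\Omega_-(W),\wh\Omega_+(W))$. A \emph{profinite equivalence} between connected cobordisms is a continuous isomorphism $\wh\Pi(W)\cong\wh\Pi(W')$ under which $[W]$ and $[W']$ have the same image in every $H_3(\Pi(W)/N)$.

\subsection{Abelian extensions}\label{kac}

Let $\G$ be matched. Let $E\Omega_\pm$ be the realization of the simplicial set of all tuples in $\Omega_\pm$, which is contractible. Set
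\[
B=(E\Omega_-\times E\Omega_+)/G,\quad B_-=(\Omega_-\times E\Omega_+)/G,\quad B_+=(E\Omega_-\times\Omega_+)/G .
\]
These are classifying spaces of $G$, $H$ and $K$. Since $B_-\cap B_+$ is a point, we have $H_3(\G)=H_3(B,B_-\cup B_+)$. The cells of $B$ are the $G$-orbits $[x_0\dots x_p;y_0\dots y_q]$ of pairs of nondegenerate tuples. Let $\omega$ be a cellular $3$-cocycle of $(B,B_-\cup B_+)$ with values in $\C^\times$, extended by $1$ on degenerate tuples.

The \emph{abelian extension} $A(\G,\omega)$ has as a basis the $|G|$ \emph{squares} $[x_0x_1;y_0y_1]$, including the degenerate ones. Its operations are
\begin{align*}
[x_0x_1;y_0y_1]\cdot[x_0x_1;y_1y_2]&=\omega[x_0x_1;y_0y_1y_2]\,[x_0x_1;y_0y_2],\\
\Delta[x_0x_2;y_0y_1]&=\sum_{x_1}\omega[x_0x_1x_2;y_0y_1]\,[x_0x_1;y_0y_1]\otimes[x_1x_2;y_0y_1].
\end{align*}
The product of two squares is zero if they have no representatives of the displayed form. The cocycle conditions in bidegrees $(1,3)$, $(3,1)$ and $(2,2)$ are associativity, coassociativity and multiplicativity of $\Delta$. This is Kac's extension of $\C[H]$ by $\C^K$ \cite{Kac,AN}. It is a semisimple Hopf algebra, and its antipode is an involution.

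\subsection{Evaluation of the state sum}

For a cobordism $W$, sum over isomorphism classes of fields to define
\[
Z_{\G,\omega}(W)=\sum_s\frac{\langle\omega,[s]\rangle}{|\mathrm{Aut}(s)|}.
\]
For connected $W$ this equals $|G|^{-1}\sum_f\langle\omega,f_*[W]\rangle$, where $f$ runs over all morphisms $\Pi(W)\to\G$.

A \emph{state} of $X$ assigns a square to each triangle, subject to the following condition. For each tetrahedron there are $x_0,x_1,x_2\in\Omega_-$ and $y_1,y_2,y_3\in\Omega_+$ such that the face $ijk$ carries $[x_ix_j;y_jy_k]$.

\begin{theorem}\label{sum}
States of $X$ correspond bijectively, and naturally in $\G$, to isomorphism classes of fields on $W(X)$. Moreover,
\[
J'_{A(\G,\omega)}(X)=\sum_s\langle\omega,[s]\rangle=Z_{\G,\omega}(W(X)).
\]
\end{theorem}

\begin{proof}
By simple transitivity, any two squares can be written as $[x_0x_1;y_1y_2]$ and $[x_0x_2;y_2y_3]$, with the six points unique up to $G$. By \eqref{T},
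\[
T([x_0x_1;y_1y_2]\otimes[x_0x_2;y_2y_3])=\langle\omega,c\rangle\,[x_0x_1;y_1y_3]\otimes[x_1x_2;y_2y_3],
\]
where $c=[x_0x_1x_2;y_2y_3]+[x_0x_1;y_1y_2y_3]$. Hence $J'$ is the sum over states of $\langle\omega,\sum\pm c\rangle$, where the inner sum is over the tetrahedra with their orientation signs.

Given a state, take the trivial bundle on each truncated tetrahedron. Give it the section $x_i$ on the negative part, and $y_i$ on the positive part, of the corner at $i$. Since $\G$ is free, these bundles glue uniquely along the faces. The holonomy around an edge or along a suture fixes a point of $\Omega_-\times\Omega_+$, so it is trivial. We therefore obtain a field on $W(X)$. Restriction to the tetrahedra is the inverse construction. Freeness also shows that these fields have no nontrivial automorphisms.

It remains to show that $[s]=\sum\pm c$. Since $E\Omega_\pm$ are contractible, $[s]$ is computed by any equivariant map from the bundle to $E\Omega_-\times E\Omega_+$ whose $\pm$-coordinate is the given section over $R_\pm$. Consider the ball
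\[
\Xi=[012]\times[23]\ \cup\ [01]\times[123]\ \subset\ [012]\times[123].
\]
Map the truncated face $ijk$ onto the square $[ij]\times[jk]$ with degree one. This map collapses each edge $ab$ of $X$ to $(a,b)$ and sends the point on the suture to $(j,j)$. Send the suture arc at $j$ to $(j,j)$. Extend over the negative and positive corner regions at $i$ inside the simplices $\Xi\cap(\{i\}\times[123])$ and $\Xi\cap([012]\times\{i\})$, and then over the tetrahedron inside $\Xi$.

Modulo those simplices, the image chain has as boundary the alternating sum of the four squares. The only cellular $3$-chain of $\Xi$ with this boundary is the sum of the two prisms. Now map $\Xi$ to $B$ using the $x_i$ and $y_j$, and map the $2$-handles to the vertex of $B$. This gives $[s]=\sum\pm c$.
\end{proof}

\begin{lemma}\label{red}
Let $C$ be a core of $W$ of weight $(a,b)$. A field $s$ on $W$ in a matched triple determines, naturally in the triple, an isomorphism class of fields $s_C$ on $C$. The following hold.
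\begin{enumerate}
\item $[s_C]=[s]$, and $Z_{\G,\omega}(W)=|H|^a|K|^bZ_{\G,\omega}(C)$.
\item If $\G^\sharp\to\G$ is a surjection of matched triples, then every lift of $s_C$ to $\G^\sharp$ is isomorphic to $s^\sharp_C$ for some lift $s^\sharp$ of $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat one reduction $W\to W_1$. On $S^3$, on a negative ball and on a positive ball there is one field up to isomorphism. Its class is zero, and its automorphism group is $G$, $H$ and $K$, respectively. This settles the deletions.

Suppose that we cut along $F$. Let $O$ be the ball, half-ball or $2$-handle which caps a copy of $F$. Restriction from $O$ to $F$ is an equivalence of groupoids of fields; for an annulus this uses freeness. There is one field on $O$ up to isomorphism. Its automorphism group is $G$, $H$, $K$ or $1$, according as $F$ is a sphere, a negative disk, a positive disk or an annulus.

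Thus a field on $W$ extends uniquely to $W\cup_FO$. This space is $W_1$ with the two copies of $O$ identified, so a field on $W$ is a field on $W_1$ together with an isomorphism between its restrictions to the two copies. The copies have opposite orientations, so $W$ and $W_1$ define the same relative class in $W\cup_FO$. Counting the isomorphisms gives (1). They can be lifted to $\G^\sharp$, because $G^\sharp\to G$, $H^\sharp\to H$ and $K^\sharp\to K$ are surjective. This gives (2).
\end{proof}

\section{Finite quotients of reduced cobordisms}\label{s4}

\subsection{Separability}\label{facts}

Let $C$ be a connected reduced cobordism and $\Gamma=\pi_1C$. We use the following facts; see \cite{AFW} for the first and \cite{Sun} for the second.
\begin{itemize}
\item[(F1)] $\Gamma$ is nontrivial, residually finite and good. Here good means that $\Gamma$ and $\wh\Gamma$ have the same cohomology with finite coefficient modules. If $\Gamma$ is infinite, then $C$ is aspherical, and hence $\wh\Gamma$ is torsion-free.
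\item[(F2)] Every finitely generated subgroup of a vertex group of the torus decomposition is separable in $\Gamma$. In particular, $\Gamma$ induces the full profinite topology on such a subgroup. This applies to the boundary subgroups and to the groups of the pieces used in Proposition \ref{free}.
\end{itemize}
Surface groups are good. So for infinite $\Gamma$, the five lemma identifies $\varinjlim H^3(\Pi(C)/N;\Q/\Z)$ with $H^3(C,\partial C;\Q/\Z)$. Dually,
\begin{equation}\label{H3}
\varprojlim_N H_3(\Pi(C)/N)=\wh\Z\cdot[C]\cong\wh\Z .
\end{equation}

Call two subgroups $L,L'$ \emph{transverse} if $L\cap gL'g^{-1}=1$ for all $g$.

\begin{theorem}[Haglund--Wise \cite{HW}, Shepherd \cite{Sh}]\label{retract}
Let $\Delta$ be a torsion-free, hyperbolic, virtually compact special group. Let $L,L_1,\dots,L_m$ be quasiconvex subgroups, with $L$ transverse to each $L_i$. Then there are a normal subgroup $\Delta^\circ$ of finite index and a homomorphism $\Delta^\circ\to L$ which is the identity on $L\cap\Delta^\circ$ and is trivial on every $gL_ig^{-1}\cap\Delta^\circ$.
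\end{theorem}

This is the group-theoretic form of the cited results. Quasiconvex subgroups are represented by local isometries of compact cube complexes \cite{Hag}. For two transverse subgroups so represented, Shepherd constructs a finite special cover in which all elevations are embedded, and every elevation of one has trivial wall projection onto every elevation of the other. This property persists in further covers, and the canonical retraction maps elevations into their wall projections \cite{HW}.

\subsection{Free quotients}

\begin{proposition}\label{free}
Let $C$ be a connected reduced cobordism. Every subgroup of finite index in $\Gamma$ contains a normal subgroup $N$ of finite index such that $\Pi(C)/N$ is free.
\end{proposition}

\begin{proof}
We may assume that $R_-$ and $R_+$ are both nonempty.

\step{Step 1. Cut $C$ into pieces.}
Cut $C$ along its minimal characteristic family of essential tori and annuli. An \emph{end} of a piece $v$ is a copy of a cutting surface in $\partial v$, and a \emph{patch} is a component of $v\cap\partial C$. We write $\Gamma_v,\Gamma_e,\Gamma_P$ for the groups of pieces, ends and patches. By the theorems of Jaco--Shalen, Johannson and Thurston (see \cite{Bo}), each piece is of one of the following types.
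\begin{itemize}
\item It is Seifert fibered, and its ends and patches are unions of fibers.
\item It is an $I$-bundle over a surface of negative Euler characteristic, and its patches form the $\partial I$-bundle.
\item After deleting its ends and toral patches, it is hyperbolic of finite volume with geodesic boundary.
\end{itemize}
By minimality, Seifert pieces do not meet along annuli, and their fibers have different slopes where they meet along a torus. Since $C$ is reduced, both boundary curves of a cutting annulus have the same sign, and so do all patches of a Seifert piece or of an $I$-bundle. We call these annuli and pieces negative or positive accordingly.

In a hyperbolic piece $v$, fill all toral ends and toral patches along sufficiently long slopes. By hyperbolic Dehn filling applied to the double, the result is hyperbolic with geodesic boundary, and the cores of the fillings are distinct interior geodesics. Let $\bar\Gamma_v$ be its group. For an $I$-bundle let $\bar\Gamma_v=\Gamma_v$.

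The group $\bar\Gamma_v$ is torsion-free, hyperbolic and virtually compact special \cite{Ag,Wi}. In it, the tori have infinite cyclic images, the other ends and patches inject, and all these images are quasiconvex. The images are transverse in each of the following cases:
\begin{itemize}
\item two different ends;
\item a torus and any other end or patch;
\item a positive end or patch and a negative one.
\end{itemize}
For an $I$-bundle only the first case occurs, and it concerns different boundary curves of the base. For a hyperbolic piece, two boundary planes have a common nontrivial stabilizer only when they bound the same rank one cusp, in which case they have the same sign. The remaining assertions concern distinct cusps and distinct interior geodesics.

\step{Step 2. Construct compatible characters.}
A \emph{lattice at $v$} is a finitely generated $\Gamma_v$-invariant subgroup $\mathcal L\subset\Hom(\Gamma_v^\circ,\Q)$, where $\Gamma_v^\circ$ is normal of finite index in $\Gamma_v$. We shrink $\Gamma_v^\circ$ freely, so lattices can be added. If $e$ is an end or a patch with abelian group, then restriction followed by unique extension gives a subgroup $\mathcal L|_e\subset\Hom(\Gamma_e,\Q)$. We need three kinds of lattices.

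(a) Let $v$ be non-Seifert. Let $e$ be a positive annular end, a toral end or a positive toral patch, and let $0\ne\phi\in\Hom(\Gamma_e,\Q)$. If $e$ is a torus, assume that $\ker\phi$ is a long slope, and use it for the filling. Then there is a lattice with $\mathcal L|_e=\Z\phi$ which vanishes on all other ends and on all negative patches. Indeed, apply Theorem \ref{retract} in $\bar\Gamma_v$, taking for $L\cong\Z$ the image of $\Gamma_e$. The conjugates of the resulting homomorphism generate a lattice, which we rescale.

(b) Let $v$ be Seifert, let $e$ be a toral end or patch, and let $0\neq\phi\in\Hom(\Gamma_e,\Q)$ vanish on the fiber. Then there is a lattice with $\mathcal L|_e=\Z\phi$ which vanishes on all other ends and patches. To see this, consider the base orbifold, and cap the circles under the other toral ends and patches by disks with a cone point of order $2$. The result is not a disk with at most one cone point, since $e$ is incompressible and no piece is a product between two toral ends or patches. So the circle under $e$ has infinite order in a virtually free group. By M.~Hall's theorem, some homomorphism from a subgroup of finite index to $\Z$ is nonzero on a power of it. Take conjugates and rescale.

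(c) Let $v$ be a positive Seifert piece. For each end $e$ let $\phi_e\in\Hom(\Gamma_e,\Q)$ take the value $1$ on the fiber. Then there is a lattice with $\mathcal L|_e=\Z\phi_e$ for all ends which is nonzero on the fiber. Indeed, some boundary torus of $v$ is not an end. Eliminate its generator from the standard presentation of $\Gamma_v$. There remain the fiber $h$ and generators $a_i,q_j,d_k$, with relations
\[
a_iha_i^{-1}=h^{\pm1},\qquad [q_j,h]=[d_k,h]=1,\qquad q_j^{\alpha_j}=h^{\beta_j}.
\]
Here the $d_k$ belong to the other boundary tori. So there is a homomorphism to $\Q\rtimes\{\pm1\}$ sending $h$ to the translation by $1$ and the $d_k$ to arbitrary translations. Its restriction to the preimage of $\Q$ generates the lattice.

Call a system $(\mathcal L_v)$ \emph{compatible} if the restrictions from the two sides of each cutting surface agree. For a positive Seifert piece, choose the $\phi_e$ in (c) as follows. If $e$ is a torus, let $\ker\phi_e$ be the fiber of the opposite side when that side is Seifert, and a long slope otherwise. Take the lattice (c), and for each end $e$ add the lattice (a) or (b) for $\phi_e$ on the opposite side. This system is compatible, even when the piece is adjacent to itself.

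For a positive annulus with no Seifert side, use (a) on both sides. For a positive toral patch, use (b), or (a) with two different slopes. The sum of all these systems is a compatible system $(\mathcal L_v)$. It vanishes on negative patches, and it has full rank on positive annuli and on positive patches with abelian group.

\step{Step 3. Glue finite quotients.}
A positive patch $P$ with nonabelian group lies in a non-Seifert piece $v$. After shrinking $\Gamma_v^\circ$, Theorem \ref{retract} gives $r_P\colon\Gamma_v^\circ\to\Gamma_P$ which is the identity on $\Gamma_P\cap\Gamma_v^\circ$. It kills the intersections of $\Gamma_v^\circ$ with all conjugates of the groups of tori and negative patches.

By (F2), fix a normal subgroup $\Gamma_0$ of finite index in $\Gamma$ with $\Gamma_0\cap\Gamma_v\subset\Gamma_v^\circ$ for all $v$. An essential annulus lifts to a strip joining different boundary components of the universal cover. So by (F2) we may also require that, in the cover of $C$ given by $\Gamma_0$, each cutting annulus joins two different boundary components.

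Let $N_0\subset\Gamma_0$ be any normal subgroup of finite index in $\Gamma$. We claim that there is another such subgroup $N_1\subset\Gamma_0$ with
\begin{equation}\label{N1}
N_1\cap\Gamma_P=\Gamma_0\cap\Gamma_P\quad(P\text{ negative}),\qquad N_1\cap\Gamma_P\subset N_0\quad(P\text{ positive}).
\end{equation}
For $n\geq1$ set
\[
N_v=\{g\in\Gamma_0\cap\Gamma_v\mid\chi(g)\in n\Z\text{ for all }\chi\in\mathcal L_v\}.
\]
These subgroups are normal of finite index in $\Gamma_v$, and they agree on the cutting surfaces. For sufficiently divisible $n$, they satisfy \eqref{N1} on negative patches and on positive patches with abelian group.

For each remaining patch $P$ of $v$, intersect $N_v$ with all $\Gamma_v$-conjugates of $r_P^{-1}(N_0\cap\Gamma_P)$. This gives \eqref{N1} for $P$. It changes nothing on tori, negative patches or negative annuli. For sufficiently divisible $n$ it changes nothing on positive annuli either, since $\mathcal L_v$ has full rank there.

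The groups $\Gamma_v/N_v$ now form a graph of finite groups. Its fundamental group is virtually free, so it has a finite quotient in which the vertex groups inject. Let $N_1$ be the kernel of the map from $\Gamma_0$ to this quotient. This proves the claim.

\step{Step 4. Pass from patches to boundary components.}
Let $\Sigma$ be a boundary component of a finite cover $C_1$ of $C$ with $\pi_1C_1\subset\Gamma_0$. We use the following observation.
\begin{itemize}
\item[$(*)$] A homomorphism on $\pi_1\Sigma$ which kills the patches of $\Sigma$ extends to a homomorphism on $\pi_1C_1$ which kills all boundary components of the opposite sign.
\end{itemize}
Indeed, the cutting annuli of $C_1$ with the sign of $\Sigma$ define a map from $C_1$ to a wedge of circles, one for each annulus. It is constant on the boundary of the opposite sign. Each annulus meets $\Sigma$ in at most one curve, so the dual graph of the patches of $\Sigma$ maps to the wedge injectively on edges. Its fundamental group is therefore a free factor, and $(*)$ follows.

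Write $\Gamma_x,\Gamma_y$ for the stabilizers of $x\in\Omega_-(C)$ and $y\in\Omega_+(C)$. By \eqref{N1}, we can apply $(*)$ to the map to $\Gamma/N_0$ on each positive component of the cover given by $N_1$. Intersect all conjugates of the resulting kernels. We get a normal subgroup $N_2\subset N_1$ of finite index in $\Gamma$ with
\[
N_2\cap\Gamma_x=N_1\cap\Gamma_x,\qquad N_2\cap\Gamma_y\subset N_0\qquad\text{for all }x,y .
\]
The map to $\Gamma/N_2$ kills the negative patches of the cover given by $\Gamma_0$. Applying $(*)$ there gives, in the same way, $N_3\subset\Gamma_0$ with
\[
N_3\cap\Gamma_y=\Gamma_0\cap\Gamma_y,\qquad N_3\cap\Gamma_x\subset N_2\qquad\text{for all }x,y .
\]
Set $N=N_0\cap N_2\cap N_3$. Suppose that $h\in\Gamma_0\cap\Gamma_x$ and $k\in\Gamma_y$ satisfy $hN=kN$. Then we find successively that $k\in N_3$, $h\in N_3$, $h\in N_2$, $k\in N_2$ and $k\in N_0$. So $k\in N$. Thus $\Gamma_0/N$ acts freely on $N\backslash\Omega_-(C)\times N\backslash\Omega_+(C)$.

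\step{Step 5. Pass from $\Gamma_0$ to $\Gamma$.}
Since $N_0$ was arbitrary, $\wh\Gamma_0$ acts freely on $\wh\Omega_-(C)\times\wh\Omega_+(C)$. The stabilizers in $\wh\Gamma$ are then finite, hence trivial by (F1). So the finite sets
\[
\{(g,x,y)\in\Gamma/N\times N\backslash\Omega_-(C)\times N\backslash\Omega_+(C)\mid g\notin\Gamma_0/N,\ gx=x,\ gy=y\}
\]
have empty inverse limit. They are therefore empty for all sufficiently small $N$. Taking $N_0$ that small completes the proof.
\end{proof}

\subsection{Matched quotients}

The next lemma embeds finite free triples in matched ones, over a given matched triple. It also holds with the signs exchanged.

\begin{lemma}\label{embed}
Let $\G$ be matched and let $\pi\colon\tilde G\to G$ be a surjection of finite groups. Let $f_i\colon(Q_i,\Omega_-^i,\Omega_+^i)\to\G$ be finitely many morphisms from finite free triples, whose homomorphisms lift to $\tilde\rho_i\colon Q_i\to\tilde G$. Let $z$ run over orbit representatives of the sets $\Omega_-^i$, with stabilizers $L_z$. Then there are a surjection $\G^\sharp\to\G$ of matched triples and lifts $f_i^\sharp$ of the $f_i$ with the following properties.
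\begin{enumerate}
\item $G^\sharp\to G$ factors through $\pi$.
\item $f_i^\sharp$ is injective on $Q_i$ and on $\Omega_+^i$.
\item A point of $\Omega_+^\sharp$ with nontrivial stabilizer in $Q_i$ lies in the same fiber of $\Omega_+^\sharp\to\Omega_+$ as some point of $f_i^\sharp(\Omega_+^i)$.
\item Each induced map $L_z\to H^\sharp$, defined up to conjugacy, has a retraction which kills the images of the other $L_{z'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $H^\sharp=\pi^{-1}(H)\times\prod_zL_z\times\Z/\ell$ and $\Omega_+^\sharp=H^\sharp$. Define $p\colon\Omega_+^\sharp\to\Omega_+$ by applying the first coordinate to $y_*$. All fibers of $p$ have the same size $d$. Choose $\ell$ so that, for every $i$, the number $d$ is divisible by $|Q_i|$ and exceeds $|Q_i||\Omega_+^i|$. Let
\[
G^\sharp=\{(g,\sigma)\in\tilde G\times\mathrm{Sym}(\Omega_+^\sharp)\mid p\circ\sigma=g\circ p\}.
\]
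It surjects onto $\tilde G$. Embed $H^\sharp$ in $G^\sharp$ by its first coordinate and left translation, and set $\Omega_-^\sharp=G^\sharp/H^\sharp$. Since $H^\sharp$ is simply transitive on $\Omega_+^\sharp$, the triple $\G^\sharp$ is matched. It maps onto $\G$ and satisfies (1).

Take $|Q_i|$ copies of $\Omega_+^i$, mapped to $\Omega_+$ by $f_i$. All fibers have size divisible by $|Q_i|$. Adding a free $Q_i$-orbit over an orbit $O\subset\Omega_+$ enlarges the fibers over $O$ by $|Q_i|/|O|$. So we can add a positive number of free orbits to make all fibers of size $d$. Identify the result with $\Omega_+^\sharp$ over $\Omega_+$. This action and $\tilde\rho_i$ define $f_i^\sharp$ on $Q_i$, and the first copy of $\Omega_+^i$ defines it on $\Omega_+^i$. Properties (2) and (3) follow.

For a representative $z\in\Omega_-^i$, choose $g_z\in\tilde G$ with $g_zf_i(z)=x_*$. Define $j_z\colon L_z\to H^\sharp$ by putting $g_z\tilde\rho_i(l)g_z^{-1}$ in the first coordinate and $l$ in the coordinate $L_z$. The group $L_z$ acts freely on $\Omega_+^\sharp$ through $j_z$. It also acts freely through $f_i^\sharp$, because the given triple is free. The maps $p$ and $g_z\circ p$ are equivariant from these two free $L_z$-sets to the same $L_z$-set $\Omega_+$, and all their fibers have size $d$. Hence the two sets are isomorphic over $\Omega_+$.

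In other words, some $u_z=(g_z,\sigma_z)\in G^\sharp$ conjugates $f_i^\sharp|_{L_z}$ to $j_z$. Set $f_i^\sharp(z)=u_z^{-1}H^\sharp$ and extend equivariantly. The coordinate projections give (4).
\end{proof}

\section{Reconstruction of the core}\label{s5}

\subsection{A fixed point lemma}

We adapt the arguments of \cite{WZ2,Wil}. We use two facts about a profinite group acting on a profinite tree \cite{Ri}, \cite[Section 1]{WZ2}. It fixes a vertex if it is finite. It also fixes a vertex if each of its open normal subgroups is generated by vertex stabilizers.

\begin{lemma}\label{fix}
Let $C$ be a connected reduced cobordism with group $\Gamma$. Suppose that $\wh\Gamma$ is a closed subgroup of a free profinite product $\mathcal P_1\amalg\dots\amalg\mathcal P_m\amalg\mathcal F$, with $\mathcal F$ free profinite. Then $\wh\Gamma$ is conjugate into some $\mathcal P_i$.
\end{lemma}

\begin{proof}
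The group $\wh\Gamma$ acts on the standard tree of the product, and it acts freely on the profinite space $E$ of edges. Let $V$ be the space of vertices. By (F1) and (F2), the cohomological dimension of $\wh\Gamma$ is at least $2$, so $\wh\Gamma$ does not embed in $\mathcal F$. It therefore suffices to find a fixed vertex, and we may assume that $\Gamma$ is infinite.

For each prime $p$ there is an exact sequence
\[
0\to\F_p[[E]]\to\F_p[[V]]\to\F_p\to0 .
\]
The module $\F_p[[E]]$ is free over $\wh\Gamma$ and over the completions of the boundary subgroups. By goodness, $H_2(C;\F_p[[E]])$ and $H_1(\partial C;\F_p[[E]])$ vanish. By duality,
\[
H^1(C;\F_p[[E]])=H_2(C,\partial C;\F_p[[E]])=0 .
\]
Hence $\F_p[[V]]$ contains an invariant element of augmentation $1$. A Sylow $p$-subgroup of $\wh\Gamma$ must then have a fixed point in every finite equivariant quotient of $V$, and so in $V$. Every open normal subgroup is generated by its Sylow subgroups, so $\wh\Gamma$ fixes a vertex.
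\end{proof}

\subsection{Proof of Theorem \ref{main}}

A profinite equivalence gives a bijection between the morphisms to any finite triple, and it preserves their classes. So (2) implies (1), by Theorem \ref{sum} and Lemma \ref{red}.

Assume (1). Let $C_i$ and $C'_j$ be the components of the cores, with groups $\Gamma_i$ and $\Gamma'_j$.

\step{Step 1. Count states.}
Every character of the finite group $H_3(\G)$ is given by some $\omega$. By Theorem \ref{sum} and Fourier inversion, $X$ and $X'$ have equally many states in each class of $H_3(\G)$.

A \emph{subfactorization} of $\G$ is a subgroup $G_1$ with $G_1=(G_1\cap H)(G_1\cap K)$. Subfactorizations are closed under intersection, and under images and preimages by morphisms. The equalizer of two morphisms is also a subfactorization. Each square is uniquely of the form $[x_*,kx_*;y_*,hy_*]$ with $(h,k)\in H\times K$, and a state comes from $G_1$ exactly when all its coordinates $h,k$ lie in $G_1$. So each state comes from a smallest subfactorization, which we say it \emph{generates}. By induction on $|G|$, the triangulations $X$ and $X'$ have equally many states generating $\G$ in each class.

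For $n\geq1$, take the product of all states of $X$ in all matched triples of order at most $n$, using one triple of each isomorphism type. Let $s_n$ be this state, and let $\G_n$ be the triple that it generates. There are surjections $\G_{n+1}\to\G_n$ taking $s_{n+1}$ to $s_n$. The generating states $s'_n$ of $X'$ in $\G_n$ with $[s'_n]=[s_n]$ form an inverse system of nonempty finite sets. Choose a compatible sequence of them, and set
\[
\G_\infty=(G_\infty,\Omega_-^\infty,\Omega_+^\infty)=\varprojlim\G_n,\qquad s=(s_n),\qquad s'=(s'_n).
\]

By construction, $q\mapsto q_*s$ is a bijection from the continuous base point preserving morphisms $q\colon\G_\infty\to\G$ to the states of $X$ in $\G$. The map $q\mapsto q_*s'$ to the states of $X'$ is injective because $s'$ generates. It is bijective because $X$ and $X'$ have equally many states. Moreover,
\begin{equation}\label{class}
[q_*s]=[q_*s']\quad\text{for all }q .
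\end{equation}
From now on the roles of $X$ and $X'$ are symmetric.

\step{Step 2. Embed the cores.}
Choose compatible representatives of the fields $(s_n)_C$. They give morphisms $\iota_i\colon\wh\Pi(C_i)\to\G_\infty$. Lemma \ref{red}(2) and the bijection of Step 1 give the following lifting property.
\begin{itemize}
\item[(L)] Let $q\colon\G_\infty\to\G$ be as above, let $\G^\sharp\to\G$ be a surjection of matched triples, and let $f_i^\sharp$ be lifts of the $q\iota_i$. Then $q$ has a lift $q^\sharp$ such that $q^\sharp\iota_i$ is conjugate to $f_i^\sharp$ for every $i$.
\end{itemize}
Taking $\G$ trivial, we see that the morphisms $q^\sharp\iota_i$ can be prescribed independently, up to conjugacy. Proposition \ref{free} and Lemma \ref{embed}(2), used with both signs, then show that $\iota_i$ is injective on the group and on both sets. We regard it as an inclusion.

We claim that
\begin{equation}\label{per}
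\wh\Omega_\pm(C_i)=\{y\in\Omega_\pm^\infty\mid y\text{ has nontrivial stabilizer in }\wh\Gamma_i\}.
\end{equation}
The inclusion $\subset$ holds because boundary subgroups are nontrivial. Suppose that $1\neq g\in\wh\Gamma_i$ fixes a point $y\in\Omega_+^\infty\setminus\wh\Omega_+(C_i)$. Choose a finite quotient $q$ with $q(g)\ne1$ and $q(y)\notin q(\wh\Omega_+(C_i))$. Factor all the $q\iota_k$ through finite free triples by Proposition \ref{free}, and apply Lemma \ref{embed} and (L). Property (3) of that lemma is invariant under conjugation. Applied to $q^\sharp(y)$, it gives $q(y)\in q(\wh\Omega_+(C_i))$, a contradiction. The other sign is symmetric.

In the same way we embed each $\wh\Pi(C'_j)$ in $\G_\infty$.

\step{Step 3. Match the components.}
Let $\mathcal F$ be a free profinite group surjecting onto $G_\infty$, and consider the surjection
\[
\mathcal P=\Big(\coprod_i\wh\Gamma_i\Big)\amalg\mathcal F\to G_\infty .
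\]
Let $U$ be an open normal subgroup of $\mathcal P$ contained in the kernel of $\mathcal P\to G_n$. By Proposition \ref{free}, the maps $\Pi(C_i)\to\G_n$ and $\Gamma_i\to\mathcal P/U$ factor through a common finite free quotient of $\Pi(C_i)$. Apply Lemma \ref{embed}(1) with $\tilde G=\mathcal P/U$, and then (L). This shows that $G_\infty\to G_n$ lifts to $\mathcal P/U$.

In particular, $\wh\Gamma'_j\to G_n$ lifts to $\mathcal P/U$. As $(U,n)$ varies, these lifts form an inverse system of nonempty finite sets, since $\Gamma'_j$ is finitely generated. So the inclusion $\wh\Gamma'_j\subset G_\infty$ lifts to an embedding in $\mathcal P$. By Lemma \ref{fix}, $\wh\Gamma'_j$ is conjugate in $G_\infty$ into some $\wh\Gamma_i$.

By symmetry, $\wh\Gamma_i$ is conjugate into some $\wh\Gamma'_k$. Step 2 gives a finite quotient which is nontrivial on $\wh\Gamma'_j$ and trivial on the groups of the other components of $C'$. Hence $k=j$. A closed subgroup of a profinite group is not conjugate to a proper subgroup of itself, so $\wh\Gamma'_j$ and $\wh\Gamma_i$ are conjugate. The same argument with $X$ and $X'$ exchanged shows that $j\mapsto i$ is a bijection.

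Reindex and conjugate the embeddings so that $\wh\Gamma'_i=\wh\Gamma_i$. By \eqref{per}, we then have $\wh\Pi(C'_i)=\wh\Pi(C_i)$.

\step{Step 4. Match the fundamental classes.}
Let $f$ be a morphism from $\wh\Pi(C_i)$ to a matched triple. Choose $q$ which restricts to a conjugate of $f$ on $\wh\Pi(C_i)$ and to constant morphisms on the other components. Constant morphisms have class zero. So \eqref{class} and Lemma \ref{red}(1) give
\begin{equation}\label{fC}
f_*[C_i]=f_*[C'_i].
\end{equation}

Suppose first that $C_i$ has a boundary component $\Sigma$, which we may take to be negative. By \eqref{H3}, we have $[C'_i]=\mu[C_i]$ for some $\mu\in\wh\Z$. Given $n$, use (F2) and Proposition \ref{free} to choose a finite free quotient such that $\pi_1\Sigma\to H_1(\Sigma;\Z/n)$ factors through the image $L_z$ of $\pi_1\Sigma$. Let $f$ be given by Lemma \ref{embed}, with $\G$ trivial. By property (4) of that lemma, the composite
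\[
H_3(\G^\sharp)\xrightarrow{\ \partial\ }H_2(H^\sharp)\to H_2(L_z)\to H_2\big(H_1(\Sigma;\Z/n)\big)
\]
sends $f_*[C_i]$ to the image of $[\Sigma]$. This image has order $n$, since $\Sigma$ has positive genus. So \eqref{fC} gives $\mu\equiv1\pmod n$ for all $n$, and hence $\mu=1$.

Suppose now that $C_i$ is closed, and let $Q$ be a finite quotient of $\Gamma_i$, of order $n$. By \eqref{fC}, it suffices to find a homomorphism $j\colon Q\to G$, with $\G$ matched, for which $H_3(Q)\to H_3(\G)$ is injective. Let $I$ be the augmentation ideal of $(\Z/n)[Q]$, and let $I^*=\Hom(I,\Z/n)$. Take
\[
G=I\rtimes Q,\qquad H=I,\qquad K=Q,\qquad j(g)=(g-1,g).
\]
The projection $G\to I$ is a cocycle vanishing on $K$, so it gives $\alpha\in H^1(B,B_+;I)$. The pullback of any $b\in H^2(Q;I^*)$ along $G\to Q$ gives $\beta\in H^2(B,B_-;I^*)$. Then $\alpha\cup\beta\in H^3(B,B_-\cup B_+;\Z/n)$ pulls back under $j$ to $j^*\alpha\cup b$.

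Up to sign, the last class is the image of $b$ under the connecting isomorphism of
\[
0\to\Z/n\to(\Z/n)[Q]^*\to I^*\to0 .
\]
So every class in $H^3(Q;\Z/n)$ is pulled back from $(B,B_-\cup B_+)$. These classes separate the elements of $H_3(Q)$, which proves the injectivity.

Thus $C_i$ and $C'_i$ are profinitely equivalent for every $i$.

\step{Step 5. Match the weights.}
We now know that $Z_{\G,1}(C)=Z_{\G,1}(C')>0$. Write $w=(a,b)$ and $w'=(a',b')$. Lemma \ref{red} gives $|H|^a|K|^b=|H|^{a'}|K|^{b'}$. Taking $G=\Z/2\times\Z/3$, we get $w=w'$. \qed

\section{Hyperbolic cores}\label{s6}

We use two results on profinite completions. First, consider compact orientable irreducible $3$-manifolds with empty or incompressible toral boundary. Among these, hyperbolicity is determined by the profinite completion with its peripheral subgroups \cite{WZ1}, \cite[Corollary C]{WZ2}. The second result is from recent preprints, and it is used only in this section.

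\begin{theorem}[Xu \cite{Xu}; see also {\cite[Theorem 2.9]{Hou}}]\label{xu}
Let $D$ and $D'$ be complete orientable hyperbolic $3$-manifolds of finite volume without boundary. Every isomorphism $\wh{\pi_1D}\to\wh{\pi_1D'}$ is induced by an isometry, up to an inner automorphism. The map $\Out(\pi_1D)\to\Out(\wh{\pi_1D})$ is bijective.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{hyp}]
By Theorem \ref{main}, it suffices to consider a profinite equivalence $\Phi$ from a connected hyperbolic cobordism $C$ to a connected reduced cobordism $C'$, and to produce a homeomorphism. By (F2), $\Phi$ preserves the genera of the boundary components. Let $D$ and $D'$ be the doubles along the components of genus at least $2$. If there are none, let $D=C$ and $D'=C'$.

When there are such components, $\pi_1D$ is the subgroup of even words in the $\tau_z$ in the reflection group
\[
\langle\,\Gamma,\ \tau_z\mid\tau_z^2=1,\ g\tau_zg^{-1}=\tau_{gz}\,\rangle .
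\]
Here $z$ runs over the lifts of these components to the universal cover. The profinite completion of the reflection group depends only on $\wh\Pi(C)$. So $\Phi$ extends to an isomorphism $\wh{\pi_1D}\to\wh{\pi_1D'}$ which respects the boundary tori and the outer automorphisms given by the reflections.

Since $D$ is hyperbolic, so is $D'$. Therefore $C'$ has no essential torus or annulus and is hyperbolic, and we give $D'$ the doubled metric. Theorem \ref{xu} gives an isometry $D\to D'$. By the injectivity on $\Out$ and Mostow rigidity, this isometry intertwines the reflections. Restrict it to $C$ and fold $D'$ onto $C'$. We obtain an isometry $\varphi\colon C\to C'$ which induces $\Phi$ on $\wh\Gamma$, after composing $\Phi$ with a conjugation.

Distinct points of $\wh\Omega_-(C)\sqcup\wh\Omega_+(C)$ have distinct stabilizers. To see this, take a finite regular cover $C_1$ with at least three boundary components, in which the two points give different components $\Sigma_1$ and $\Sigma_2$. The classes $[\Sigma_1]$ and $[\Sigma_2]$ are linearly independent in $H_2(C_1;\F_2)=H_2(\wh{\pi_1C_1};\F_2)$, whereas equal stabilizers would make them equal.

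It follows that $\varphi$ and $\Phi$ also agree on $\wh\Omega_-(C)\sqcup\wh\Omega_+(C)$. So $\varphi$ preserves signs, and by \eqref{H3} it preserves orientations.
\end{proof}

\begin{remark}\label{funar}
Theorem \ref{hyp} fails for general cores. Funar \cite{Fu} found non-homeomorphic torus bundles $Y$ and $Y'$ with the same Turaev--Viro invariants for all spherical fusion categories. In particular, $Z_{\G,\omega}(Y)=Z_{\G,\omega}(Y')$ for all $\G$ and $\omega$. Represent $Y$ and $Y'$ by closed normal o-graphs \cite{BP}. The corresponding triangulations have one boundary sphere and one suture, so they have cores $Y$ and $Y'$, both of weight $(1,1)$. By Theorem \ref{sum} and Lemma \ref{red}, their state sums agree for every abelian extension.
\end{remark}

\end{document}
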